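\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fo}{\operatorname{FPP}_1}
\newcommand{\Fl}{\operatorname{FPP}_\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Divergence and the phases of first passage percolation\\ in a hostile environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First passage percolation in a hostile environment is a competition between $\Fo$, which grows at rate $1$ from the origin of a graph, and $\Fl$, which grows at rate $\lambda$ from dormant seeds of density $\mu$. Candellero and Stauffer proved coexistence at every rate on transitive, hyperbolic, non-amenable graphs, and posed three questions on how the phases depend on non-amenability and volume growth. We answer all three. For small $\lambda$ and $\mu$, with high probability $\Fo$ survives and every cluster of $\Fl$ is finite, on every transitive graph of superlinear polynomial growth and on every product of two infinite transitive graphs, even of exponential growth. On every graph of linear divergence, amenable or not, $\Fo$ dies out when $\lambda$ is large. In the other direction, a binary tree of Morse rays is enough for coexistence at every rate. For groups acting geometrically on CAT(0) cube complexes these results give a complete dichotomy.
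\end{abstract}

\section{Introduction}

Let $G$ be an infinite connected graph of bounded degree, with an origin $o$. \emph{First passage percolation in a hostile environment} (FPPHE) is the following competition on $G$, which Sidoravicius and Stauffer \cite{SS} devised for the study of multi-particle diffusion limited aggregation. Each vertex other than $o$ hosts a \emph{seed} with probability $\mu\in(0,1)$, independently. The process $\Fo$ starts at $o$ and crosses edges at rate $1$. A seed sleeps until one of the two processes tries to enter its vertex. From then on that vertex belongs to $\Fl$, which crosses edges at rate $\lambda>0$. Every other vertex belongs forever to the first process that reaches it.

A process \emph{survives} if its final territory contains an infinite connected set, and \emph{dies out} otherwise. One distinguishes three regimes:
\begin{itemize}
\item \emph{extinction}: $\Fo$ dies out almost surely;
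\item \emph{strong survival}: with positive probability, $\Fo$ survives and $\Fl$ dies out;
\item \emph{coexistence}: with positive probability, both survive.
\end{itemize}
The model is not monotone in its parameters \cite{CS2}, so the usual comparison arguments are unavailable.

On $\Z^d$ with $d\geq2$ there is strong survival for each $\lambda<1$ once $\mu$ is small \cite{SS}, and extinction for $\lambda\geq1$. Finn and Stauffer \cite{FS} found a coexistence regime for $d\geq3$ and small $\lambda$. Candellero and Stauffer \cite{CS} showed that transitive, hyperbolic, non-amenable graphs behave very differently. There $\Fl$ always survives, and for every $\lambda$ so can $\Fo$, provided $\mu$ is small. They asked which features of the graph are responsible \cite[Section 8]{CS}:
\begin{itemize}
\item[(Q1)] Do survival of $\Fo$ and coexistence at every rate $\lambda$ extend to all non-amenable graphs?
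\item[(Q2)] Does $\Fl$ survive for all $\lambda$ and $\mu$ on every graph of exponential growth?
\item[(Q3)] Does strong survival occur on graphs of polynomial growth whose isoperimetric dimension exceeds $1$?
\end{itemize}

\subsection{Our results}

We show that the relevant feature is \emph{divergence}, the cost of walking around a ball. The geometric terms below are defined in Section \ref{s:geom}. Our main theorem concerns strong survival, which to our knowledge had been proved only on $\Z^d$.

\begin{Theorem}[Strong survival]\label{t:strong}
Suppose that $G$ is transitive with polynomial but not linear growth, or that $G$ is quasi-isometric to the Cartesian product of two infinite transitive graphs. Then
\[
\P[\Fo\text{ survives and }\Fl\text{ dies out}]\to1\qquad\text{as }(\lambda,\mu)\to(0,0).
\]
\end{Theorem}

So the answer to (Q3) is yes for transitive graphs. The answer to (Q2) is no, even for non-amenable Cayley graphs: take $\T_3\times\Z$ or $\T_3\times\T_3$, where $\T_3$ is the $3$-regular tree.

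\begin{Remark}
Some homogeneity is needed in (Q3). Attach a copy of $\Z^2$, by its origin, to each vertex of $\Z^2$. This graph has polynomial growth and isoperimetric dimension at least $2$. Almost surely infinitely many attachment vertices are seeds, so $\Fl$ takes a whole copy of $\Z^2$.
\end{Remark}

\begin{Theorem}[Extinction]\label{t:ext}
If $G$ has linear divergence, there is $\lambda_0<\infty$ such that $\Fo$ dies out almost surely for all $\lambda>\lambda_0$ and all $\mu\in(0,1)$.
\end{Theorem}

This applies to all the graphs in Theorem \ref{t:strong}, so the answer to (Q1) is no. By \cite{DMS} it also applies to $\mathrm{SL}_n(\Z)$ for $n\geq3$. On the other hand, the conclusions of \cite{CS} hold as soon as $G$ has enough hyperbolic-like directions.

\begin{Theorem}[Coexistence at every rate]\label{t:morse}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] If $G$ contains a Morse ray, then $\Fl$ survives almost surely for every $\mu\in(0,1)$.
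\item[(ii)] If $G$ contains a Morse tree, then the probability that both processes survive tends to $1$ as $\mu\to0$.
\end{itemize}
\end{Theorem}

This contains the two main theorems of \cite{CS} and needs no transitivity. It covers all finitely generated acylindrically hyperbolic groups, among them the non-elementary relatively hyperbolic groups, most mapping class groups, and $\mathrm{Out}(F_n)$ for $n\geq2$.

For a large class of groups the three theorems fit together exactly. The class includes $\Z^d$, free groups, surface groups, and the right-angled Artin and Coxeter groups.

\begin{Corollary}[Dichotomy]\label{c:dich}
Let $\Gamma$ act properly and cocompactly on a CAT(0) cube complex, and suppose that $\Gamma$ is not virtually cyclic. On any Cayley graph of $\Gamma$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is acylindrically hyperbolic;
\item[(b)] for every $\lambda$ there is a $\mu$ for which $\Fo$ survives with positive probability;
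\item[(c)] $\Fl$ survives almost surely for all $\lambda$ and $\mu$;
\item[(d)] for every $\lambda$ there is coexistence for all small $\mu$.
\end{itemize}
\end{Corollary}
\begin{proof}
Proposition \ref{p:examples} and Theorem \ref{t:morse} show that (a) implies the rest. By rank rigidity \cite[Theorem A]{CaS}, there is an invariant convex subcomplex which either is a product of two unbounded complexes, or on which some element of $\Gamma$ acts as a rank one isometry. In the second case (a) holds \cite[Section 8]{Os}. In the first case a subgroup of finite index preserves the factors \cite[Proposition 2.6]{CaS}, so each factor is quasi-isometric to a transitive graph. Theorems \ref{t:strong} and \ref{t:ext} then show that (b), (c) and (d) all fail.
\end{proof}

\subsection{Related processes}

In the two-type Richardson model each type starts from a single active vertex. H\"aggstr\"om and Pemantle \cite{HP} conjectured that unequal rates exclude coexistence on the lattice, and Amir, Elboim and Kozma \cite{AEK} recently proved this on $\Z^2$. In FPPHE infinitely many clusters have to be enclosed, and each obstructs the enclosure of the others. For first passage percolation with one type, Benjamini and Tessera \cite{BT} showed that a Morse geodesic forces a bi-infinite random geodesic. Our proof of Theorem \ref{t:morse} borrows their idea that long excursions away from a Morse geodesic are too slow.

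\subsection{Ideas of the proofs}

\paragraph{Proof idea of Theorem \ref{t:strong}.}
A standard multi-scale scheme fails at scale $R$ with a probability that is only stretched exponentially small. This is useless when a ball of radius $R$ has $e^{cR}$ vertices. We obtain exponential bounds by calling a ball an \emph{obstacle} only when it contains many separated failures at a smaller scale. The price is that $\Fo$ must cross regions with many failures in them.

We manage this with a deterministic dichotomy for the occupation time $\tau$, in the spirit of an $\varepsilon$-regularity theorem (Proposition \ref{p:main}). Where obstacles are sparse, either the growth is fast, or $\tau$ drops steeply nearby. A steep drop cannot happen near a vertex that was reached early compared with its surroundings. We find such vertices by minimizing $\tau$ plus a distance, as in Ekeland's principle \cite{Ek}, using a distance in which centers of obstacles cost nothing. The steep drop itself comes from tracing each delay back to an earlier delay, an idea related to the progenitors of \cite{FS}.

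On $\T_3\times\Z$ a single line of seeds is a wall, and it cannot be avoided. There we climb along the wall and charge the climb to obstacles, much as in Lipschitz percolation \cite{DDGHS}.

\paragraph{Proof idea of Theorem \ref{t:ext}.}
Each new record of a Busemann function gives $\Fl$ a fresh chance to run far ahead of $\Fo$. Once it has done so, linear divergence lets it close a sphere.

\paragraph{Proof idea of Theorem \ref{t:morse}.}
The path along which a vertex is reached has passage time within a constant factor of the optimum. Such paths follow Morse rays closely. So it suffices to find a ray that stays away from all seeds, or a ball of seeds that sits on a given ray.

\subsection*{Outline of the paper}
Section \ref{s:prel} contains preliminaries. Theorems \ref{t:morse} and \ref{t:ext} are proved in Sections \ref{s:morse} and \ref{s:ext}. Section \ref{s:obst} constructs the obstacles, and Section \ref{s:strong} proves Theorem \ref{t:strong}. Section \ref{s:open} lists open questions. A geometric proposition is proved in Appendix \ref{s:app}.

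\section{Preliminaries}\label{s:prel}

All graphs are infinite, connected and of bounded degree. We write $\Delta$ for the maximal degree, $d$ for the graph distance, $B(Y,r)$ for the closed $r$-neighborhood of a vertex or set $Y$, and $|P|$ for the number of edges of a path $P$. We put $\beta(r)=\sup_x|B(x,r)|$, so $\beta(r)\leq\Delta^{2r}$.

\subsection{Morse rays and linear divergence}\label{s:geom}

A path $(x_0,\dots,x_n)$ is a \emph{$K$-quasi-geodesic} if $|i-j|\leq Kd(x_i,x_j)$ for all $i,j$. A set $Y$ is \emph{Morse} if for every $K$ there is an $r$ such that every $K$-quasi-geodesic with endpoints in $Y$ lies in $B(Y,r)$. A \emph{Morse ray} is a bilipschitz embedding of $\mathbb N$ with Morse image. A \emph{Morse tree} is a bilipschitz embedding of the rooted binary tree under which all infinite branches from the root have Morse images, with $r$ depending only on $K$.

The graph has \emph{linear divergence} if there is an integer $D_0$ with the following property. For every vertex $z$ and integer $r\geq1$, any $x,y\notin B(z,D_0r)$ are joined by a path of length at most $D_0\,d(x,y)$ that avoids $B(z,r)$. This property is invariant under quasi-isometries.

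\begin{Proposition}\label{p:examples}
(i) Hyperbolic non-amenable graphs, and Cayley graphs of acylindrically hyperbolic groups, contain Morse trees. (ii) The graphs in Theorem \ref{t:strong} have linear divergence.
\end{Proposition}
\begin{proof}
(i) A non-amenable graph contains a bilipschitz binary tree \cite[Theorem 1.5]{BS}. In a hyperbolic graph its branches are uniformly Morse, by the Morse lemma. An acylindrically hyperbolic group has a hyperbolically embedded subgroup that is the product of a free group $F_2$ and a finite group \cite[Theorem 6.14]{DGO}. Quasi-geodesics with endpoints in this subgroup stay uniformly close to it \cite[Theorem 2]{Si}. So $F_2$ is undistorted, and these quasi-geodesics are close to quasi-geodesics of the tree $F_2$, hence to its geodesics.

(ii) A transitive graph of superlinear polynomial growth is quasi-isometric to a nilpotent group that is not virtually cyclic \cite{Tr}. The asymptotic cones of such a group have no cut points \cite{DS}, which is equivalent to linear divergence \cite[Proposition 1.1]{DMS}.

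In a product one can take $D_0=7$. If $d(x,y)\leq6r$, use a geodesic. Otherwise move each of $x,y$ by at most $6r$, so that both coordinates are at distance more than $r$ from those of $z$. Then join the two new vertices by changing one coordinate at a time.
\end{proof}

The next lemma is a standard consequence of the Morse property; compare \cite{BT}.

\begin{Lemma}\label{l:detour}
Suppose that every $K$-quasi-geodesic with endpoints in $Y$ lies in $B(Y,r)$. If a path $P$ avoids $B(Y,r)$ and has endpoints $u,v\in B(Y,r+1)$, then $d(u,v)\leq|P|/K+4r+4$.
\end{Lemma}
\begin{proof}
Choose $u',v'\in Y$ within $r+1$ of $u,v$. Give the edges of $P$ length $1/K$ and all other edges length $1$. A shortest path from $u'$ to $v'$ for these lengths is a $K$-quasi-geodesic, so it uses no edge of $P$. Hence $d(u',v')\leq|P|/K+2r+2$.
\end{proof}

If $(\gamma_k)$ is a geodesic ray from $o$, its \emph{Busemann function} is $b(x)=\lim_k(k-d(x,\gamma_k))$. It is integer valued and $1$-Lipschitz, $b(o)=0$, and every vertex has a neighbor at which $b$ is larger by $1$.

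\subsection{Passage times and the construction of FPPHE}

Let $(t_e)$ be independent exponential variables of mean $1$, independent of the seeds. Let $T(P)$ be their sum along a path $P$, and let $T(x,y)$ be the infimum over paths from $x$ to $y$.

\begin{Lemma}\label{l:typical}
Given $0<c_-<c_+$, call $x$ \emph{$n$-typical} if every self-avoiding path $P$ from $x$ satisfies $T(P)>c_-n$ when $|P|=n$, and $T(P)\leq c_+n$ when $|P|\leq n$. For every $a>0$ one can choose $c_\pm$ so that $\P[x\text{ is not $n$-typical}]\leq e^{-an}$ for all $x$ and $n\geq1$.
\end{Lemma}
\begin{proof}
There are at most $\Delta^{2n}$ such paths. Each violates its condition with probability at most $(ec_-)^n+(2e^{-c_+/2})^n$.
\end{proof}

As in \cite{CS}, $\Fo$ crosses $e$ in time $t_e$ and $\Fl$ in time $t_e/\lambda$. Let $\tau(x)$ be the time at which $x$ is occupied or its seed is activated. We say that $x$ has \emph{type $1$} or \emph{type $\lambda$} according to its owner. Almost surely $\tau$ is finite everywhere, and every set $\{\tau\leq t\}$ is finite.

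Each $x\neq o$ is reached from a neighbor $p(x)$, its \emph{parent}, with $\tau(p(x))<\tau(x)$. Iterating $p$ gives a self-avoiding path from $o$ to $x$, the \emph{ancestral line} of $x$. The vertex $x$ has type $1$ exactly when this line contains no seed. If $P$ is a piece of an ancestral line running from $u$ to $v$, then $T(P)/\max\{1,\lambda\}\leq\tau(v)-\tau(u)\leq T(u,v)/\min\{1,\lambda\}$. Therefore
\begin{equation}\label{e:line}
T(P)\leq\Lambda\,T(u,v),\qquad\text{where }\Lambda=\max\{\lambda,1/\lambda\}.
\end{equation}

\section{Coexistence (Proof of Theorem \ref{t:morse})}\label{s:morse}

Let $\alpha$ be an integer bilipschitz constant for the ray or tree, and let $Y$ be the image of the ray or of a branch. Apply Lemma \ref{l:typical} with $a=2\alpha+1$ and fix an integer $K\geq2\Lambda c_+/c_-$. Take an integer $r$ for which Lemma \ref{l:detour} applies and $o\in B(Y,r)$, for every such $Y$. An \emph{excursion} is a maximal subpath outside $B(Y,r)$ of the ancestral line of a vertex of $Y$.

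\begin{Lemma}\label{l:exc}
Let $R\geq4r+4$ be an integer. If an excursion $P$ starts at a vertex that is $n$-typical for all $n\geq R$, then $|P|<KR$.
\end{Lemma}
\begin{proof}
Let $P$ run from $u$ to $v$, and suppose that $|P|\geq KR$. By Lemma \ref{l:detour} we have $d(u,v)\leq R+\lfloor|P|/K\rfloor$, so $T(u,v)\leq2c_+|P|/K$. Now \eqref{e:line} gives $T(P)\leq c_-|P|$, although $u$ is $|P|$-typical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:morse}(i)]
Let $(y_i)_{i\geq0}$ be the ray and fix an integer $R\geq4r+4$. Call $k$ \emph{good} if, for every $i\leq k$, all vertices of $B(y_i,r+1)$ are $n$-typical for all $n\geq R_i:=R+\lfloor(k-i)/(2\alpha K)\rfloor$. By a union bound, $k$ is good with probability at least $1-Ce^{-R}$, with $C$ independent of $k$ and $R$. By Fatou's lemma, with at least this probability there are infinitely many good $k$.

Let $k$ be good and $l>k$. Label each visit of the ancestral line of $y_l$ to $B(Y,r)$ by an index $i$ such that $y_i$ is within distance $r$. Give the first visit the label $0$ (enlarging $r$ at the outset if necessary) and the last the label $l$. Two consecutive visits have labels $i\leq k<j$. By Lemma \ref{l:exc},
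\[
k-i<j-i\leq\alpha(KR_i+2r+1)\leq2\alpha KR+(k-i)/2 .
\]
So $k-i\leq4\alpha KR$, and the line meets $B_k:=B(y_k,4\alpha^2KR+r)$.

Goodness depends only on the passage times. Hence, if there are infinitely many good $k$, then almost surely $B_k$ consists entirely of seeds for one of them. Every $y_l$ with $l>k$ is then joined to the finite set $B_k$ by a path of type $\lambda$, and $\Fl$ survives. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:morse}(ii)]
We use the device of discarding ancestors from \cite[Section 5]{CS}. Let $\varphi$ be the embedding of the tree, let $\varepsilon\in(0,1/4)$, and let $R\geq4r+4$ be an integer. For a tree vertex $v$ and $n\geq R$, let $F(v,n)$ be the event that some vertex of $B(\varphi(v),r+1)$ is not $n$-typical, or that $n=KR$ and $B(\varphi(v),2n)$ contains a seed. This event is determined inside $B(\varphi(v),2n)$. When it occurs, we discard the ancestor $2\alpha n$ generations above $v$, or the root if there is none. A given vertex is discarded with probability at most
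\[
\sum_{n\geq R}2^{2\alpha n+1}\beta(r+1)e^{-(2\alpha+1)n}+2^{2\alpha KR+1}\beta(2KR)\,\mu .
\]
This is at most $\varepsilon$ if we take $R$ large and then $\mu$ small.

Suppose that $F(v,n)$ and $F(v',n')$ discard vertices in the subtrees of two distinct siblings. Then $v$ and $v'$ are at tree distance more than $2\alpha(n+n')$, so the two balls are disjoint. Thus the discarded sets in these two subtrees are independent. Let $q_k$ be the supremum over $u$ of the probability that every descending path of $k$ vertices from $u$ contains a discarded vertex. Then $q_1\leq\varepsilon$ and $q_{k+1}\leq\varepsilon+q_k^2$, so $q_k\leq2\varepsilon$ for all $k$.

With probability at least $1-2\varepsilon$, therefore, some branch has no discarded vertex, and no event $F(v,n)$ occurs on it. Let $Y$ be its image. By Lemma \ref{l:exc}, the ancestral lines of the vertices of $Y$ stay in $B(Y,2KR)$, which contains no seed. So all of $Y$ has type $1$, and $\Fo$ survives. By part (i), so does $\Fl$.
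\end{proof}

\section{Extinction (Proof of Theorem \ref{t:ext})}\label{s:ext}

Apply Lemma \ref{l:typical} with $a=1+2\log\Delta$, and let $\lambda>\lambda_0:=6D_0^2c_+/c_-$.

\paragraph{Step 1: $\Fl$ runs ahead.}
Let $b$ be a Busemann function. From each vertex fix a ray along which $b$ increases by $1$ at every step. For $n\geq1$, let $\mathcal F_n$ be generated by the seeds in $\{b<n\}$ and the passage times of the edges meeting this set. Let $\eta_0$ be the vertex of $\{b\geq n\}$ that minimizes $T(o,\cdot)$, let $t=T(o,\eta_0)$, and let $(\eta_i)$ be the ray from $\eta_0$. These are $\mathcal F_n$-measurable, and $b(\eta_i)=n+i$.

Let $E_n$ be the event that $\eta_0$ is a seed and $\eta_i$ is $i$-typical for all $i\geq1$. Since $B(\eta_i,i)\subset\{b\geq n\}$, we have $\P[E_n\mid\mathcal F_n]\geq\mu/2$. By L\'evy's zero--one law, almost surely some $E_n$ occurs. Fix such an $n$.

A path from $o$ to $\eta_i$ has at least $i$ edges after it first enters $\{b\geq n\}$. So $T(o,\eta_i)>t+c_-i$ for $i\geq1$, and $\Fo$ cannot reach $\eta_i$ by time $t+c_-i$. On the other hand, $\eta_0$ has type $\lambda$ and $\tau(\eta_0)\leq t$. Since $c_+/\lambda<c_-$, induction on $i$ shows that every $\eta_i$ has type $\lambda$ and that $\tau(\eta_i)\leq t+c_+i/\lambda$.

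\paragraph{Step 2: $\Fl$ closes a sphere.}
By the Borel--Cantelli lemma, for all large $r$ the origin is $r$-typical and every vertex of $B(o,2D_0r)$ is $4D_0^2r$-typical. In particular, every type $1$ vertex outside $B(o,r)$ has $\tau>c_-r$.

The sphere of radius $2D_0r$ around $o$ contains some $\eta_i$ with $i\leq2D_0r$. Any vertex of this sphere is joined to $\eta_i$ by a self-avoiding path of length at most $4D_0^2r$ that avoids $B(o,r)$. For large $r$ we have $t+6D_0^2c_+r/\lambda<c_-r$. By induction along the path, each of its vertices is reached before time $c_-r$ and has type $\lambda$. So the whole sphere has type $\lambda$, and $\Fo$ dies out. \qed

\section{Construction of the multi-scale obstacles}\label{s:obst}

From now on $G$ is as in Theorem \ref{t:strong}. A \emph{scale} is one of the numbers $1,2,4,8,\dots$, and the letters $r,R,s,\rho$ denote scales in this section and the next.

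\subsection{The geometric input}

\begin{Definition}
A set $\A$ of pairs of vertices is \emph{$(m,D)$-navigable} if there is a scale $r_0\geq16$ with the following property. Let $(w,y)\in\A$ and $\rho_*>r_0$. For $r_0\leq\rho\leq\rho_*$ let $Z_\rho$ be a set of at most $m$ vertices, with $Z_{r_0}=\emptyset$. Then there are paths $\pi_{r_0},\pi_{2r_0},\dots,\pi_{\rho_*}$ whose concatenation leads from $w$ to $B(y,D\rho_*)$, such that each $\pi_\rho$ avoids $B(Z_\rho,4\rho)$, and
\[
|\pi_\rho|\leq D\rho\quad(\rho<\rho_*),\qquad|\pi_{\rho_*}|\leq D(\rho_*+d(w,y)).
\]
\end{Definition}

\begin{Proposition}\label{p:nav}
There is an integer $D\geq1$ for which one of the following holds.
\begin{itemize}
\item[(P)] $G$ has polynomial growth, and the set $\A$ of all pairs is $(1,D)$-navigable.
\item[(S)] There are infinite graphs $H,H'$, an integer $A$ and a map $\psi=(\psi_1,\psi_2):G\to H\times H'$ with $A$-dense image, such that
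\[
d(x,x')/A-A\leq d(\psi(x),\psi(x'))\leq A\,d(x,x').
\]
The set $\A=\{(x,x'):d(\psi_1(x),\psi_1(x'))\leq5A\}$ is $(m,D)$-navigable for every $m$.
\end{itemize}
\end{Proposition}

The proof is in Appendix \ref{s:app}. In case (S) it is essential that $D$ does not depend on $m$, although $r_0$ does.

\subsection{Obstacles}

Let $M\geq8$ be a power of two. In case (S) it is taken large in terms of $A$, as required in Lemma \ref{l:approach}. Let $N\geq32D^2M$ be a power of two, and put
\[
\delta=\frac1{128MN},\qquad\kappa=\frac\delta{32},\qquad\theta_1=M^{-4},\qquad\theta_2=\frac{\delta\theta_1}{3000},\qquad\theta_3=\frac{\delta\theta_2}{30000}.
\]
Let $m=1$ in case (P) and $m=\lceil4N/\theta_3\rceil$ in case (S), and let $r_0$ be the corresponding scale. None of these constants depends on $\lambda$ or $\mu$.

A vertex is \emph{defective} if it is a seed or meets an edge with $t_e\notin[\sqrt\lambda/\kappa,\ \kappa/\sqrt\lambda]$. The probability of this tends to $0$ as $(\lambda,\mu)\to(0,0)$, uniformly in the vertex.

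\begin{Definition}
\emph{Obstacles} are balls, with a specified center and radius, defined recursively. The ball $B(x,1)$ is an obstacle if $x$ is defective. Given the obstacles of radius at most $\rho$, consider families of pairwise disjoint obstacles of radius at most $\rho$ whose centers lie in a connected set $S\ni x$ with $|S|\leq\rho$. Let $W(x,\rho)$ be the largest sum of radii of such a family. Call $x$ \emph{$\rho$-fine} if $W(x,\rho)<\theta_3\rho$.

The ball $B(x,N\rho)$ is an obstacle if $B(x,N\rho/2)$ contains $m+1$ vertices that are not $\rho$-fine and are at mutual distances greater than $4\rho$. When $\rho\leq r_0$, one vertex that is not $\rho$-fine is enough.
\end{Definition}

\begin{Lemma}\label{l:prob}
The probability that $o$ is the center of an obstacle tends to $0$ as $(\lambda,\mu)\to(0,0)$. For small $\lambda$ and $\mu$, almost surely every vertex is $\rho$-fine for all large $\rho$.
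\end{Lemma}
\begin{proof}
By induction, whether a ball is an obstacle is determined by the seeds and edges inside it, and $W(x,\rho)$ is determined inside $B(x,2\rho)$. Let $P_R$ and $Q_\rho$ be the suprema over $x$ of the probabilities that $B(x,R)$ is an obstacle and that $x$ is not $\rho$-fine. By independence,
\begin{equation}\label{e:rec}
P_{N\rho}\leq\bigl(\beta(N\rho)Q_\rho\bigr)^{m+1}\qquad(\rho>r_0).
\end{equation}
Every obstacle contains a defective vertex, so $P_R\to0$ for each fixed $R$. This starts the inductions below. It also shows that it suffices to bound $P_R$ and $Q_\rho$ by summable sequences independent of $\lambda$ and $\mu$, and then to use dominated convergence and the Borel--Cantelli lemma.

\emph{Case (S).} We show that $P_R\leq e^{-KR}$, where $K$ is large in terms of $\Delta$, $N$ and $\theta_3$. Suppose that this holds for $R\leq\rho$. There are at most $(\Delta+1)^{2\rho}$ choices of $S$. Summing over these and over the radii assigned to the vertices of $S$ gives
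\[
Q_\rho\leq(\Delta+1)^{2\rho}\,e^{-3K\theta_3\rho/4}\Bigl(1+\sum_Re^{-KR/4}\Bigr)^\rho\leq e^{-K\theta_3\rho/2}.
\]
Also $\beta(N\rho)\leq e^{K\theta_3\rho/4}$. So \eqref{e:rec} gives $P_{N\rho}\leq e^{-K\theta_3\rho(m+1)/4}\leq e^{-KN\rho}$ for $\rho>r_0$.

\emph{Case (P).} Let $\beta(r)\leq Cr^q$ with $q\geq1$, where $C$ denotes constants independent of $\lambda$, $\mu$ and the scales. We show that $P_R\leq\varepsilon R^{-10q}$ for a small constant $\varepsilon\in(0,1)$. Suppose that this holds for $R\leq\rho$.

The probability that an obstacle with radius in $(\rho^{3/4},\rho]$ is centered in $B(x,\rho)$ is at most $C\rho^{-13q/2}$. Suppose that there is none, and that $x$ is not $\rho$-fine. Since $\sum_ss^{-1/6}<10$, there is an $s\leq\rho^{3/4}$ such that the family realizing $W(x,\rho)$ has at least $k=\lceil\theta_3\rho s^{-7/6}/10\rceil$ members of radius $s$. By traversing $S$ we can list $k$ of their centers, starting from $x$, so that the successive distances add up to at most $2\rho$. By the arithmetic--geometric mean inequality, the number of such lists is at most
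\[
\binom{2\rho+k}{k}\bigl(C(1+2\rho/k)^q\bigr)^k\leq\bigl(C(\rho/k)^{q+1}\bigr)^k\leq\bigl(Cs^{2q+2}\bigr)^k .
\]
So for small $\varepsilon$ this event has probability at most $(Cs^{2q+2}P_s)^k\leq2^{-k}$, and $k\geq\theta_3\rho^{1/8}/10$. Altogether $Q_\rho\leq C\rho^{-13q/2}$. By \eqref{e:rec}, $P_{N\rho}\leq C\rho^{-11q}\leq\varepsilon(N\rho)^{-10q}$ for all $\rho$ larger than a constant.
\end{proof}

\subsection{A covering lemma}

Adding a geodesic to $S$ shows that
\begin{equation}\label{e:mono}
W(y,s)\leq W(x,R)\qquad\text{whenever }d(x,y)+s\leq R.
\end{equation}
The next lemma says that, if $W(x,R)$ is small, then steps taken where obstacles are dense contribute little displacement.

\begin{Lemma}\label{l:cover}
Let $a\geq2$ and $\theta>0$, and let $x=y_0,y_1,\dots,y_k$ be vertices. Suppose that some indices $i<k$ are \emph{marked} with a scale $s_i\leq R/2$ such that
\[
y_i\in B(x,R/2),\qquad W(y_i,s_i)\geq\theta s_i,\qquad d(y_i,y_{i+1})\leq as_i .
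\]
Let $L$ be the sum of $d(y_i,y_{i+1})$ over the unmarked $i<k$. Then
\[
\min\{d(x,y_k),R/4\}\leq L+14a\,W(x,R)/\theta .
\]
\end{Lemma}
\begin{proof}
Put $E=W(x,R)/\theta$. We may assume that $k\geq1$ and $L+14aE<R/4$. By \eqref{e:mono}, every $s_i$ is at most $E$. Going through the balls $B(y_i,as_i)$ in order of decreasing radius, select a disjoint subfamily such that each ball lies in the triple of a selected one. Call these triples, and one geodesic for each unmarked step, \emph{pieces}. There is a chain of distinct pieces from $x$ to $y_k$ in which consecutive pieces intersect. Let $\sigma$ be the sum of the $s_i$ over the balls in this chain. If $\sigma\leq E$, then $d(x,y_k)\leq L+6aE$ and we are done.

Otherwise, shorten the chain so that $E<\sigma\leq2E$. There is a path from $x$ of length at most $L+12aE$ through the centers of its balls. To each center $y_i$ attach the connected set that realizes $W(y_i,s_i)$. The result is connected and has at most $1+L+14aE\leq R$ vertices. The obstacles belonging to $y_i$ lie in $B(y_i,2s_i)$, and these balls are disjoint. So $W(x,R)\geq\theta\sigma>\theta E$, a contradiction.
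\end{proof}

Let $n$ be a scale or $\infty$. Call $y$ \emph{$n$-regular} if $W(y,s)\leq\theta_1s$ for all $s\leq n$. Regular vertices are not defective.

\begin{Corollary}\label{c:count}
Suppose that $n\leq R/2$, or that $W(x,s)\leq\theta_2s$ for all $s\in[R,2n]$. Then every vertex $y\in B(x,R/4)$ that is not $n$-regular has $W(y,s)>\theta_1s$ for some $s\leq R/2$. Moreover, a geodesic from $x$ of length at most $R/4$ contains at most $29\,W(x,R)/\theta_1$ vertices that are not $n$-regular.
\end{Corollary}
\begin{proof}
If $W(y,s)>\theta_1s$ with $R\leq s\leq n$, then $W(x,2s)>2\theta_2s$ by \eqref{e:mono}. This proves the first claim. For the second, mark the irregular vertices and apply Lemma \ref{l:cover} with $a=2$. Their number is at most $1+28W(x,R)/\theta_1$, and if there is one then $W(x,R)\geq1$.
\end{proof}

\section{Strong survival (Proof of Theorem \ref{t:strong})}\label{s:strong}

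This section is deterministic. We fix a realization in which $o$ is not the center of any obstacle, and we multiply all times by $\sqrt\lambda$. If $x$ is not defective, then in these units
\begin{equation}\label{e:speeds}
\begin{aligned}
x\text{ has type }1\ &\Longrightarrow\ \tau(y)\leq\tau(x)+\kappa\text{ for every neighbor $y$ of }x,\\
x\text{ has type }\lambda\ &\Longrightarrow\ \tau(p(x))\leq\tau(x)-1/\kappa .
\end{aligned}
\end{equation}
The core of the proof is that this alternative persists at all scales.

\begin{Proposition}\label{p:main}
For every scale $R\geq16$ the following statement $(\mathrm H_R)$ holds. If $z$ is $R$-fine and $u,v\in B(z,R/16)$, then
\begin{itemize}
\item[(a)] some $v'\in B(v,\delta R)$ has $\tau(v')\leq\tau(u)+\delta R$, or
\item[(b)] some $u'\in B(z,R)$ has $\tau(u')\leq\tau(u)-R/\delta$.
\end{itemize}
\end{Proposition}

We argue by induction. In Sections \ref{s:early} and \ref{s:jams} we fix a scale $r$ and \emph{assume $(\mathrm H_\rho)$ for $16\leq\rho\leq r$}.

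\subsection{Spreading from an early vertex}\label{s:early}

Call a vertex \emph{sound} if it is not the center of an obstacle of radius at most $r$. Let $d^*(x,v)$ be the minimum, over paths $x=v_0,\dots,v_k=v$, of the number of $i<k$ for which $v_i$ is sound. Then $d^*(x,x)=0$ and $d^*(x,v')\leq d^*(x,v)+d(v,v')$.

\begin{Lemma}\label{l:dstar}
(i) Let $j=d(x,v)\in[1,r/4]$. If $W(x,s)\leq s/500$ for all $s\in[4j,r]$, then $d^*(x,v)\geq j/2$.

(ii) Let $c>0$, and let $w$ minimize $\tau+c\,d^*(x,\cdot)$ over a set $B^*$. Then $\tau(v)\geq\tau(w)-c\,d(w,v)$ for all $v\in B^*$. If $B(w,1)\subset B^*$, then $w$ is sound.
\end{Lemma}
\begin{proof}
(i) Let $R\leq r$ be the scale in $[4j,8j)$. Stop a path from $x$ to $v$ when it first reaches distance $j$ from $x$. Mark each unsound vertex $v_i$ with the radius $s_i\leq r$ of an obstacle centered there, so that $W(v_i,s_i)\geq s_i$. If $s_i\geq R$, then a geodesic from $x$ to $v_i$ gives $W(x,s_i)\geq s_i$, which is excluded. So Lemma \ref{l:cover} applies with $a=2$ and $\theta=1$, and gives $L\geq j-28\cdot8j/500\geq j/2$.

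(ii) The first claim follows from the inequality for $d^*$ above. If $w$ is not sound, then $w\neq o$ and $d^*(x,p(w))\leq d^*(x,w)$. So $p(w)$ has a smaller value than $w$.
\end{proof}

\begin{Lemma}\label{l:spread}
Let $(w,y)\in\A$ and $\ell=d(w,y)\leq r/(16N)$. Suppose that $w$ is sound and that $\tau(v)\geq\tau(w)-Md(w,v)$ for all $v\in B(w,16N\ell)$. Then some $y'\in B(y,\ell/M)$ has $\tau(y')\leq\tau(w)+\ell/M$.
\end{Lemma}
\begin{proof}
We may assume that $\ell\geq1$. Let $\rho_*$ be the largest scale $\rho\geq16$ with $2DM\rho\leq\ell$, or $16$ if there is none. Then $\rho_*\leq16\ell$ and $\ell\leq4DM\rho_*$. For $\rho\leq\rho_*$, let $Z_\rho$ be a maximal set of vertices of $B(w,N\rho/2)$ that are not $\rho$-fine and are at mutual distances greater than $4\rho$. Since $w$ is sound, $|Z_\rho|\leq m$, and $Z_\rho=\emptyset$ for $\rho\leq r_0$.

If $\rho_*>r_0$, take the paths $\pi_\rho$ given by navigability. Otherwise take a single path $\pi_{\rho_*}$, a geodesic from $w$ to $y$. In both cases the route ends within $\ell/(2M)$ of $y$, and $|\pi_\rho|\leq5D^2M\rho$. Hence $\pi_\rho\subset B(w,N\rho/2)$, and all vertices of $\pi_\rho$ are $\rho$-fine.

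Cut each $\pi_\rho$ into at most $80D^2M\leq3N$ segments of length at most $\rho/16$. We go through the segments in order, keeping a vertex $u$ within $\delta\rho$ of the start of the current one. Initially $u=w$. For a segment of $\pi_\rho$ from $z$ to $v$ we apply $(\mathrm H_\rho)$, and in case (a) we replace $u$ by $v'$. As long as only (a) has occurred, we have $\tau(u)\leq\tau(w)+6N\delta\rho$. Case (b) would then give $u'\in B(w,N\rho)$ with
\[
\tau(u')\leq\tau(w)+6N\delta\rho-\rho/\delta<\tau(w)-MN\rho,
\]
contrary to the hypothesis. So (a) always occurs. The final vertex $u$ is within $\ell/(2M)+\delta\rho_*\leq\ell/M$ of $y$, and $\tau(u)\leq\tau(w)+96N\delta\ell\leq\tau(w)+\ell/M$.
\end{proof}

In case (S), Lemma \ref{l:spread} allows long moves only in the direction of $H'$. The next lemma removes this restriction when the target is regular.

\begin{Lemma}\label{l:approach}
Let $y$ be $4r$-regular and put $B^*=B(y,r/8)$. Let $w$ be sound, with $1\leq\ell:=d(w,y)<\delta r$, and suppose that $\tau(v)\geq\tau(w)-d(w,v)$ for all $v\in B^*$. Then some $v\in B(y,\ell/8)$ has $\tau(v)\leq\tau(w)+\ell/8$.
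\end{Lemma}
\begin{proof}
In case (P) this follows from Lemma \ref{l:spread}, so consider case (S). Below, $C$ denotes constants that depend only on $A$, and $M$ is large in terms of them. Let $R$ be the scale in $[\sqrt M\ell,2\sqrt M\ell)$. Then $\ell\leq R/4$ and $17NR\leq r/8$. Let $b$ be a Busemann function on $H'$, and put
\[
f(x)=d(\psi_1(x),\psi_1(y)),\qquad g(x)=f(x)-b(\psi_2(x)).
\]
Both functions are $A$-Lipschitz.

\emph{Step 1: a walk.} We construct vertices $x_0=w,x_1,\dots$ of $B^*$, continuing as long as $x_i\in B(w,R/4)$ and $f(x_i)\geq4A$. Each $x_i\in B(w,R/4)$ will be sound and will satisfy $\tau(v)\geq\tau(x_i)-Md(x_i,v)$ on $B^*$. So Lemma \ref{l:spread} will apply to every pair $(x_i,x)\in\A$ with $d(x_i,x)\leq R$.

Given $x_i$, let $s_i$ be the largest scale $s\leq2r$ with $W(x_i,s)>s/M^2$, if there is one. Since $d(x_i,y)\leq R/2$, regularity of $y$ and \eqref{e:mono} give $W(x_i,s)\leq\theta_1\max\{R,2s\}$ for $s\leq2r$. Hence $s_i\leq R/M^2$. We move the point $\psi(x_i)$ in one of two ways.
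\begin{itemize}
\item \emph{Advance}, if $s_i$ does not exist. Put $u_i=1$ and move the first coordinate $4A$ steps towards $\psi_1(y)$.
\item \emph{Climb}, if $s_i$ exists. Put $u_i=Ms_i$ and move the second coordinate $4Au_i$ steps, increasing $b$ at each step.
\end{itemize}
Let $\hat x_i$ be a vertex whose image is within $A$ of the new point. Then $(x_i,\hat x_i)\in\A$ and $d(x_i,\hat x_i)\leq6A^2u_i\leq R$. Moreover,
\begin{equation}\label{e:moves}
g(\hat x_i)\leq g(x_i)-3Au_i,\qquad
f(\hat x_i)-f(x_i)\leq\begin{cases}-3A&\text{for an advance,}\\ Au_i/M&\text{for a climb.}\end{cases}
\end{equation}
Lemma \ref{l:spread} gives a vertex $x_i'$ within $Cu_i/M$ of $\hat x_i$, with $\tau(x_i')\leq\tau(x_i)+Cu_i/M$. Let $x_{i+1}$ minimize $\tau+Md^*(x_i',\cdot)$ over $B^*$. By Lemma \ref{l:dstar}(ii), it has the properties promised above.

Put $j_i=d(x_i',x_{i+1})$ if this distance exceeds $u_i/M$, and $j_i=0$ otherwise. Suppose that $j_i>0$ and $s\in[4j_i,r]$. Let $s'$ be the least scale that is at least $s+u_i+d(x_i,x_i')$. Then $u_i<s'\leq\min\{2r,CMs\}$, so by the choice of $s_i$,
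\[
W(x_i',s)\leq W(x_i,s')\leq s'/M^2\leq s/500 .
\]
Lemma \ref{l:dstar}(i) now gives $d^*(x_i',x_{i+1})\geq j_i/2$. In all cases, therefore,
\begin{equation}\label{e:step}
\tau(x_{i+1})\leq\tau(x_i)+Cu_i/M-Mj_i/2,\qquad d(\hat x_i,x_{i+1})\leq Cu_i/M+j_i .
\end{equation}

\emph{Step 2: the walk stays near $w$.} Suppose that $x_k$ has been defined, with $k\geq1$. Let $U=\sum_{i<k}u_i$ and $J=\sum_{i<k}j_i$, and let $n_0$ be the number of advances so far. By the hypothesis on $w$ and \eqref{e:step},
\[
-CU-J\leq-d(w,x_k)\leq\tau(x_k)-\tau(w)\leq CU/M-MJ/2 .
\]
Hence $J\leq CU/M$. Summing \eqref{e:moves} and using \eqref{e:step}, we obtain $g(x_k)\leq g(w)-3AU+CU/M$ and $0\leq f(x_k)\leq A\ell-3An_0+CU/M$. Therefore
\[
U\leq d(w,x_k),\qquad n_0\leq\ell+CU/M .
\]
The first bound, applied with $k-1$ in place of $k$, gives $U\leq R/4+u_{k-1}\leq R$.

Apply Lemma \ref{l:cover} to $x_0,\dots,x_k$, with $x_i'$ inserted after $x_i$ whenever $j_i>0$. Mark the climbs with $s_i$, and take $a=CM$ and $\theta=M^{-2}$. Then $L\leq Cn_0+J$ and $W(w,R)\leq2\theta_1R$, so
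\[
\min\{d(w,x_k),R/4\}\leq C\ell+CR/M+CM^3\theta_1R<R/4 .
\]
Thus the walk never leaves $B(w,R/4)$.

\emph{Step 3: conclusion.} Since $k\leq U\leq R$, the walk stops, and it does so at a vertex $x_k$ with $f(x_k)<4A$. By \eqref{e:step}, $\tau(x_k)\leq\tau(w)+CR/M$. Now $(x_k,y)\in\A$, so Lemma \ref{l:spread} gives $v\in B(y,R/M)$ with $\tau(v)\leq\tau(w)+CR/M$. Finally, $CR/M\leq2C\ell/\sqrt M\leq\ell/8$.
\end{proof}

\subsection{Tracing delays backwards}\label{s:jams}

Let $n$ be a scale or $\infty$. An \emph{$n$-jam} is a pair $(x,y)$ such that $y$ is $n$-regular, some geodesic from $x$ to $y$ has no $n$-regular interior vertex, and
\[
\tau(y)>\tau(x)+d(x,y).
\]
By \eqref{e:speeds}, if $y$ is $n$-regular and of type $\lambda$, then $(p(y),y)$ is an $n$-jam. The first lemma below does not use the induction hypothesis.

\begin{Lemma}\label{l:geod}
Let $\pi$ be a geodesic from $u$ to $v$ with $h$ vertices that are not $n$-regular, and put $t=\tau(u)+\kappa d(u,v)+2h$. Then either some $v'\in\pi$ with $d(v',v)\leq h$ has $\tau(v')\leq t$, or there is an $n$-jam $(x,y)$ with $y\in\pi$ and $\tau(x)\leq t$.
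\end{Lemma}
\begin{proof}
Suppose that there is no such jam. Let $y_0=u$, and let $y_1,\dots,y_k$ be the regular vertices of $\pi\setminus\{u\}$ in order. Let $h_i$ be the number of irregular vertices strictly before $y_i$. We show by induction that $\tau(y_i)\leq\tau(u)+\kappa d(u,y_i)+2h_i$. Then $v'=y_k$ is as required.

Since $\tau(y_{i-1})\leq t$, the pair $(y_{i-1},y_i)$ is not a jam. If $h_i>h_{i-1}$, this gives $\tau(y_i)-\tau(y_{i-1})\leq d(y_{i-1},y_i)\leq2(h_i-h_{i-1})$. Otherwise $y_{i-1}$ is regular and adjacent to $y_i$. It has type $1$, since otherwise it would form a jam with its parent. So $\tau(y_i)-\tau(y_{i-1})\leq\kappa$.
\end{proof}

\begin{Lemma}\label{l:earlier}
Let $(x,y)$ be an $n$-jam, where $100/\delta\leq r\leq n/4$. Suppose that $W(y,s)\leq\theta_2s$ for all $s\in[r,2n]$. Then there is an $n$-jam $(x',y')$ with $d(y,y')\leq r$ and $\tau(x')<\tau(x)$.
\end{Lemma}
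\begin{proof}
By Corollary \ref{c:count}, a geodesic from $y$ of length at most $r/4$ has at most $\delta r/100$ irregular vertices. In particular, $d(x,y)\leq\delta r/50$.

Let $w$ minimize $\Phi=\tau+d^*(y,\cdot)$ over $B^*=B(y,r/8)$, and put $\ell=d(w,y)$. Since $\Phi(x)\leq\tau(x)+d(x,y)<\Phi(y)$, we have $\ell\geq1$. Lemma \ref{l:dstar}(i) gives $d^*(y,w)\geq\ell/2$, so
\begin{equation}\label{e:min}
\tau(v)+d(y,v)\geq\Phi(v)\geq\tau(w)+\ell/2\qquad(v\in B^*).
\end{equation}
If $\ell<\delta r$, then Lemma \ref{l:approach} applies to $w$, by Lemma \ref{l:dstar}(ii). Its conclusion contradicts \eqref{e:min}. Hence $\ell\geq\delta r$.

Apply Lemma \ref{l:geod} to a geodesic from $w$ to $y$. Here $h\leq\ell/100$, so $t\leq\tau(w)+\ell/10$, and the first alternative contradicts \eqref{e:min}. So there is a jam $(x',y')$ with $y'\in B^*$ and $\tau(x')\leq\tau(w)+\ell/10$. On the other hand, \eqref{e:min} with $v=x$ gives $\tau(x)\geq\tau(w)+\ell/2-\ell/50$.
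\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Assume $(\mathrm H_\rho)$ for $16\leq\rho<R$. Let $z,u,v$ be as in the statement and put $n=R/4$. By \eqref{e:mono},
\begin{equation}\label{e:small}
W(y,s)<\theta_3R\qquad\text{for }y\in B(z,R/2)\text{ and }s\leq R/2 .
\end{equation}
A geodesic from $u$ to $v$ lies in $B(z,R/8)$. By Corollary \ref{c:count} at scale $R/2$, it has at most $\delta R/4$ vertices that are not $n$-regular. So Lemma \ref{l:geod} gives either (a), or an $n$-jam $(x_0,y_0)$ with $y_0\in B(z,R/8)$ and $\tau(x_0)\leq\tau(u)+\delta R$.

In the second case we construct further jams $(x_i,y_i)$, continuing as long as $y_i\in B(y_0,R/8)$. There are two kinds of steps.

Suppose first that $W(y_i,s)>\theta_2s$ for some $s\leq R/2$. Mark $i$ with the largest such scale $s_i$. By \eqref{e:small}, $s_i\leq\theta_3R/\theta_2$, so the scale $r=128s_i/\delta$ is at most $R/16$. Lemma \ref{l:earlier} gives a jam $(x_{i+1},y_{i+1})$ with $d(y_i,y_{i+1})\leq128s_i/\delta$ and $\tau(x_{i+1})<\tau(x_i)$.

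Suppose now that there is no such scale. By \eqref{e:mono}, all neighbors of $y_i$ are $n$-regular, so $x_i$ is one of them. It has type $\lambda$ by \eqref{e:speeds}, because $\tau(y_i)>\tau(x_i)+1$. Put $(x_{i+1},y_{i+1})=(p(x_i),x_i)$. Then $d(y_i,y_{i+1})=1$ and $\tau(x_{i+1})\leq\tau(x_i)-1/\kappa$.

The times $\tau(x_i)$ strictly decrease, and $\{\tau\leq\tau(x_0)\}$ is finite. So some $y_k$ lies outside $B(y_0,R/8)$. By Lemma \ref{l:cover} at scale $R/2$, the number of unmarked steps is at least
\[
\frac R8-14\cdot\frac{128}\delta\cdot\frac{\theta_3R}{\theta_2}\geq\frac R{16}.
\]
Let $i$ be the last unmarked index and put $u'=x_{i+1}$. Then $d(z,u')\leq R/4+2\leq R$, and
\[
\tau(u')\leq\tau(u)+\delta R-\frac R{16\kappa}\leq\tau(u)-\frac R\delta .
\]
This is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strong}]
By Lemma \ref{l:prob}, with probability tending to $1$ the origin is not the center of an obstacle and every vertex is fine at all large scales. We work on this event. By Lemma \ref{l:earlier} with $r$ large, every $\infty$-jam $(x,y)$ gives another with a smaller value of $\tau(x)$. The sets $\{\tau\leq t\}$ are finite, so there are no $\infty$-jams. Hence every $\infty$-regular vertex has type $1$.

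Consider an infinite self-avoiding path from a vertex $x$. Choose $R\geq4$ such that $x$ is $s$-fine for all $s\geq R$, and stop the path when it reaches distance $R/4$ from $x$. Suppose that it has no $\infty$-regular vertex. By Corollary \ref{c:count} we can mark all its steps, and Lemma \ref{l:cover} gives $R/4\leq28\theta_3R/\theta_1$, which is false.

So every infinite self-avoiding path contains a vertex of type $1$, and $\Fl$ dies out. Applying this to the tails of one such path shows that there are infinitely many vertices of type $1$. They form a connected set, so $\Fo$ survives.
\end{proof}

\section{Open questions and concluding remarks}\label{s:open}

Our results do not classify all transitive graphs. Some groups have neither linear divergence nor a Morse ray (see \cite{DMS}). Moreover, Theorem \ref{t:strong} uses more than linear divergence when the growth is superpolynomial.

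\begin{Question}
Does every transitive graph of linear divergence have a regime of strong survival? The lamplighter group over $\Z$ and $\mathrm{SL}_3(\Z)$ are natural test cases.
\end{Question}

Theorem \ref{t:strong} needs $\lambda$ to be small, whereas on $\Z^d$ any $\lambda<1$ will do \cite{SS}.

\begin{Question}
On $\T_3\times\Z$, does strong survival hold for every $\lambda<1$ once $\mu$ is small?
\end{Question}

The fourth question of \cite{CS} asks about coexistence on $\Z^d$. It was answered for $d\geq3$ in \cite{FS}. Our methods do not address the case $d=2$.

\appendix
\section{Proof of Proposition \ref{p:nav}}\label{s:app}

We first show that, when the growth is superpolynomial, a bounded number of balls cannot trap a vertex that is far from them. In the amenable case we adapt the averaging argument of Coulhon and Saloff-Coste \cite{CSC}.

\begin{Lemma}\label{l:escape}
Let $H$ be a transitive graph that does not have polynomial growth. There is an integer $D_1$ such that the following holds for every $m$ and all integers $r\geq r_1(m)$. If $|Z|,|Z'|\leq m$ and $x\notin B(Z,D_1r)$, then some path from $x$ of length at most $D_1^2r$ avoids $B(Z,r)$ and ends outside $B(Z',2D_1r)$.
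\end{Lemma}
\begin{proof}
In this proof $\beta$ and $\Delta$ refer to $H$. Suppose first that $H$ is non-amenable, so that $|B(S,1)|\geq(1+2h)|S|$ for some $h>0$ and all finite $S$. Choose $D_1$ so that, for every $m$ and all large $r$,
\[
h(1+2h)^{(D_1-1)r}\geq m\Delta^{2r}\qquad\text{and}\qquad(1+h)^{D_1^2r}>m\Delta^{4D_1r}.
\]
Let $S_0=\{x\}$ and $S_{i+1}=B(S_i,1)\setminus B(Z,r)$. Nothing is removed in the first $(D_1-1)r$ steps, and afterwards at most $h|S_i|$ vertices are removed at step $i$. So $|S_i|\geq(1+h)^i$, and $S_{D_1^2r}$ is not contained in $B(Z',2D_1r)$.

Suppose now that $H$ is amenable, and take $D_1=7$. Then $H$ is unimodular, so the mass-transport principle holds \cite[Chapter 8]{LP}. Given a vertex $v$, choose $v'$ uniformly in $B(v,42r)$, and then a uniform geodesic from $v$ to $v'$. Let $K_t(v,\cdot)$ be the law of its position after $t$ steps, stopped at $v'$. The kernel $K_t$ is invariant under automorphisms, so it is doubly stochastic by mass transport.

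Take $v$ uniform in $B(x,6r)$. Go from $x$ to $v$ inside this ball, which misses $B(Z,r)$, and then follow the random geodesic. Its position after $t$ steps equals any given vertex with probability at most $1/\beta(6r)$. If the geodesic meets $B(Z,r)$, then it is in $B(Z,2r)$ at one of the times $0,r,\dots,42r$. So our path fails with probability at most
\[
43m\,\frac{\beta(2r)}{\beta(6r)}+m\,\frac{\beta(14r)}{\beta(42r)} .
\]
By Tessera and Tointon \cite[Theorem 1.3]{TT}, a transitive graph with $\beta(3n)\leq K\beta(n)$ for a single $n\geq n_0(K)$ has polynomial growth. Hence both ratios tend to $0$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nav}]
Suppose that $G$ has polynomial growth. It has linear divergence by Proposition \ref{p:examples}. Take $r_0=16$, and let $w$, $y$ and the sets $Z_\rho$ be given, with $m=1$.

Put $x_{r_0}=w$. For $r_0<\rho\leq\rho_*$, consider the vertices at distances $0$, $9D_0\rho$ and $18D_0\rho$ along a geodesic ray from $w$. One of them, which we call $x_\rho$, lies outside $B(Z_{\rho/2}\cup Z_\rho,4D_0\rho)$. In the same way choose $x_{2\rho_*}\in B(y,18D_0\rho_*)$ outside $B(Z_{\rho_*},4D_0\rho_*)$. Linear divergence gives a path $\pi_\rho$ from $x_\rho$ to $x_{2\rho}$ that avoids $B(Z_\rho,4\rho)$ and has length at most $D_0\,d(x_\rho,x_{2\rho})$. So (P) holds with $D=54D_0^2$.

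Otherwise there is a quasi-isometry $\psi:G\to H\times H'$ as in (S), where $H$ is transitive and not of polynomial growth. A path in $H\times H'$ from $\psi(w)$ can be transferred to a path in $G$ from $w$. To do so, replace each vertex by one whose image is within $A$ of it, and join consecutive vertices by geodesics. This multiplies the length by at most $4A^2$, and the image of the new path stays within $5A^3$ of the old one. In particular, if the first coordinate of the old path avoids $B(\psi_1(Z_\rho),9A^3\rho)$, then the new path avoids $B(Z_\rho,4\rho)$.

Given $m$, take a scale $r_0\geq\max\{16,r_1(m)\}$. Start at $\psi(w)$. For $\rho=r_0,\dots,\rho_*/2$ in turn, move the first coordinate along the path given by Lemma \ref{l:escape} with
\[
r=9A^3\rho,\qquad Z=\psi_1(Z_\rho),\qquad Z'=\psi_1(Z_{2\rho}).
\]
The hypothesis of the lemma holds at the first stage because $Z_{r_0}=\emptyset$, and at each later stage by the conclusion of the previous one. At scale $\rho_*$ keep the first coordinate fixed, and move the second along a geodesic to $\psi_2(y)$. This takes at most $A\,d(w,y)$ steps.

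Since $(w,y)\in\A$, the final point is within $9A^3D_1^2\rho_*+5A$ of $\psi(y)$. Transferring these paths to $G$ proves (S), with $D$ depending only on $A$ and $D_1$.
\end{proof}

\end{document}
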